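# The exact rigidity threshold for the Liouville equation under nonnegative curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $-\Delta u=e^u$ on a complete noncompact surface of nonnegative curvature. On every such surface other than the plane, we determine exactly which remainders $\Phi$ admit a solution with $u\ge-4\log r-\Phi(r)$. We also show that rigidity needs the logarithmic bound only along a single curve, provided $u\ge-o(\sqrt r)$ elsewhere. The exponent $1/2$ is optimal. Finally, we prove rigidity theorems of both kinds for the $n$-Laplacian, and we prove a conjecture of Cai in all dimensions.

## 1. Introduction

Throughout, $(M^n,g)$ is complete, connected, noncompact and without boundary, with $n\ge2$ and $\mathrm{Ric}\ge0$. We consider weak solutions $u\in W^{1,n}_{loc}\cap L^\infty_{loc}$ of
$$-\Delta_nu=e^u,\qquad \Delta_nu=\operatorname{div}(|\nabla u|^{n-2}\nabla u).\tag{1}$$
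They are $C^1$, and smooth if $n=2$. The *mass* of $u$ is $m=\int_Me^u\in(0,\infty]$.

The finite-mass solutions on $\mathbb R^n$ are explicit and are called *bubbles* (Chen–Li [ChL], Esposito [Es]). They decay like $-\gamma_n\log|x|$, where $\gamma_n=n^2/(n-1)$. We say that *rigidity holds* if $M$ is isometric to $\mathbb R^n$ and $u$ is a bubble.

Let $r$ be the distance from a fixed point, $B_R=\{r<R\}$ and $S_R=\{r=R\}$. Put $V(R)=|B_R|$, $A=V'$ and $q(R)=R^n/V(R)$. Let $\theta\in[0,1]$ be the asymptotic volume ratio and let $\sigma=|\mathbb S^{n-1}|$.

### Previous results

For $n=2$, rigidity under finite mass and a logarithmic lower bound was proved by Catino–Monticelli [CM] and Cai–Lai [CL]. Ciraolo–Farina–Polvara [CFP] gave the first result without a mass assumption. It was extended by Ou [Ou] and, for all $n$, by Catino–Monticelli–Roncoroni [CMR]. The strongest results known to me are the following.

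* **Ciraolo–Farina–Gatti [CFG].** For $n=2$, rigidity holds if $u\ge-4\log r-q(r)^\beta F(r)^\beta$ outside a compact set. Here $0<\beta<1$, and $F>0$ is nondecreasing with $\int^\infty dt/(tF(t))=\infty$. The value $\beta=1$ fails on model surfaces.
* **Cai [Ca].** For all $n$, rigidity holds if $u\ge-\gamma_n\log r-o(\log r)$ outside a compact set.

Cai also conjectured [Ca, §3] that $\liminf u/\log r=-\infty$ forces $m=\infty$ or $\theta=0$. He proved this for $n=2$, and for $n\geq3$ with $\limsup$ in place of $\liminf$.

### New results

Define
$$G(R)=\int_1^RA(t)^{-\frac1{n-1}}dt,\qquad T(R)=\max_{S_R}(-u),\qquad \tau(R)=\min_{S_R}(-u).$$
An upper bound on $T$ is a lower bound for $u$ on a whole sphere. An upper bound on $\tau$ is a lower bound for $u$ at just one point of it. As shown in §2,
$$G(R)\asymp H(R):=\int_1^Rq(t)^{\frac1{n-1}}\frac{dt}t,\qquad \frac{\log R}{G(R)}\to(\sigma\theta)^{\frac1{n-1}}.\tag{2}$$
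Unlabelled limits are taken at infinity.

**Theorem 1 (rigidity).** *Let $n=2$. Each of the following conditions implies rigidity.*

*(a)* $\displaystyle\liminf\frac{T(R)-4\log R}{G(R)}\le0$.

*(b)* $\displaystyle\limsup\frac{\tau(R)-4\log R}{G(R)}\le0$ *and* $\liminf T(R)e^{-\pi G(R)}=0$.

*(c)* $\displaystyle\liminf\frac{\tau(R)-4\log R}{G(R)}\le0$ *and* $\liminf T(R)/G(R)<\infty$.

Part (a) contains Cai's theorem for $n=2$, because $\log R\le2\pi G(R)$. It also contains the theorem of [CFG]. Indeed, if $(qF)^\beta\ge cH$ for all large $t$, then $1/(tF)\le CH'H^{-1/\beta}$ is integrable at infinity. So the hypothesis of [CFG] forces $\liminf (qF)^\beta/G=0$.

For example, (a) allows the remainder $o(r^{1-\varepsilon})$ when $V(R)\asymp R^{1+\varepsilon}$ with $0\le\varepsilon<1$. It allows $o(\log^2r)$ when $V(R)\asymp R^2/\log R$. In all cases the bound is needed only on a sequence of circles.

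Part (b) does not require a logarithmic bound on any full circle. We always have $e^{\pi G(R)}\ge\sqrt R$, and $e^{\pi G(R)}=R^{1/(2\theta)+o(1)}$ if $\theta>0$. In particular:

**Corollary.** *Let $n=2$. If $u\ge-4\log r-o(\log r)$ along one curve tending to infinity, and $u\ge-o(\sqrt r)$ on $M$, then rigidity holds.*

Parts (b) and (c) rest on the next theorem. Its asymptotic formula was obtained in [CFG] for radial solutions on model surfaces. For general finite-mass solutions, [CL] gives a lower bound and an averaged upper bound in conformal coordinates.

**Theorem 2 (finite mass).** *Let $n=2$. The following are equivalent:*

*(i) $m<\infty$;*

*(ii) $\liminf T/G<\infty$;*

*(iii) $\limsup\tau/G<\infty$ and $\liminf Te^{-\pi G}=0$.*

*When they hold, $u(x)/G(r(x))\to-m$ as $x\to\infty$.*

The threshold in Theorem 1(a) is exact on every individual surface.

**Theorem 3 (converse).** *Let $n=2$ and suppose $M$ is not isometric to $\mathbb R^2$. Then every $m\in(8\pi\theta,8\pi)$ is the mass of a solution. For any function $\Phi$, there is a solution with $u\ge-4\log r-\Phi(r)$ outside a compact set if and only if $\liminf\Phi/G>0$.*

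The side conditions in Theorem 1(b) and (c) are also sharp.

**Theorem 4 (examples).** *Let $n=2$.*

*(a) For every $\theta\in(0,1)$ there are a surface with asymptotic volume ratio $\theta$ and a solution such that $u\ge-\log r-C$ along a curve tending to infinity and $T=O(e^{\pi G})=O(R^{1/(2\theta)})$. In particular, the exponent $1/2$ in the Corollary cannot be increased.*

*(b) For every function $\omega(R)\to\infty$ there are a surface with $\theta>1/2$ and a solution of infinite mass such that $u\ge-\omega(r)\log r$ outside a compact set and $u\ge-3\log r$ along a divergent sequence.*

**Theorem 5 (all dimensions).** *There are constants $C_n,\alpha_n>0$ such that every solution of (1) satisfies the following.*

*(a)* $m^{\frac1{n-1}}\le\liminf T/G\le\limsup T/G\le C_nm^{\frac1{n-1}}$.

*(b) If $\liminf(T-\gamma_n\log R)/G\le0$, then rigidity holds.*

*(c) If $\limsup(\tau-\gamma_n\log R)/G\le0$ and $\liminf R^{-\alpha_n}T(R)<\infty$, then rigidity holds.*

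If $m<\infty$ and $\theta>0$, then (a) and (2) give $u\ge-C\log r$ at infinity. **This proves Cai's conjecture for all $n$.**

The first inequality in Theorem 5(a), and Theorems 5(b) and 1(a), come from the capacity and isoperimetric method of [CL, CMR, Ca], with $G$ kept in place of $\log R$. The remaining statements need further arguments.

## 2. Arbitrary dimension: proof of Theorem 5

By Bishop–Gromov, $A(R)/R^{n-1}$ decreases from $\sigma$ to $\sigma\theta$. This gives the limit in (2) and the bound $A\le nV/R$.

A ball of radius $R$ centred on $S_{2R}$ lies in $B_{3R}\setminus B_R$ and has volume at least $3^{-n}V(R)$. Hence $3^{-n}V(R)\le V(3R)-V(R)\le3^nRA(R)$. So $A\asymp V/R$, which gives $G\asymp H$ and $G(2R)\le CG(R)$ for $R\ge2$.

By the minimum principle, $T(R)=\max_{\overline B_R}(-u)$, so $T$ is nondecreasing.

**Lemma 2.1.** $\liminf T/G\ge m^{1/(n-1)}$. *In particular $T\to\infty$.*

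*Proof.* Fix $1\le\rho<R$. Let $\eta=1$ on $B_\rho$, and let $\eta=(G(R)-G(r))_+/(G(R)-G(\rho))$ elsewhere. Put $w=u+T(R)+1$, so that $w\ge1$ on $\overline B_R$. Testing (1) with $\eta^nw^{1-n}$ and using Young's inequality gives
$$\int e^u\eta^nw^{1-n}\le\int|\nabla\eta|^n=(G(R)-G(\rho))^{1-n}.$$
Therefore
$$\Big(\int_{B_\rho}e^u\Big)^{\frac1{n-1}}\le\frac{T(R)+1+\sup_{B_\rho}u}{G(R)-G(\rho)}.$$
Let $R\to\infty$, and then $\rho\to\infty$. ∎

**Lemma 2.2.** *Suppose $m<\infty$, and put $\mu(t)=\int_{\{u>t\}}e^u$. For $a<b$,*
$$\int_{\{a<u<b\}}|\nabla u|^n=\int_a^b\mu(t)\,dt\le m(b-a).$$

*Proof.* Let $w=(u-a)_+$. Since $e^u\in L^1$, the integral $Y=\int_{\{u>a\}}(1+w)^{2(n-1)}$ is finite. For $R\geq 1$, let $\eta$ be a cutoff equal to $1$ on $B_R$, with $|\nabla\eta|\le1/R$. Testing with $\eta^nw/(1+w)$ and using Hölder's inequality gives
$$X:=\int\eta^n\frac{|\nabla w|^n}{(1+w)^2}\le m+nX^{\frac{n-1}n}Y^{\frac1n}.$$
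So $X$ is bounded independently of $R$. Hölder's inequality then gives $|\nabla w|^{n-1}\in L^1(M)$. Now test with $\eta\min(w,b-a)$ and let $R\to\infty$. The term containing $\nabla\eta$ is $O(1/R)$, and the identity follows. ∎

We use the sharp isoperimetric inequality [Br, BK]. If $\theta>0$, a set $E$ of finite positive volume has perimeter $P(E)$ satisfying
$$P(E)^{\frac n{n-1}}\ge n(\sigma\theta)^{\frac1{n-1}}|E|.\tag{3}$$
Equality for one such set forces $M$ to be a metric cone, hence $M=\mathbb R^n$. See [APPS] for this statement without regularity assumptions on $E$.

The next lemma is known [CL, CMR, Ca]. The argument goes back to Ding's lemma in [ChL].

**Lemma 2.3.** *If $m^{1/(n-1)}\le\gamma_n(\sigma\theta)^{1/(n-1)}$, then rigidity holds.*

*Proof.* Necessarily $m<\infty$ and $\theta>0$. By Lemma 2.2 and the coarea formula, for a.e. $t$,
$$\int_{\{u=t\}}|\nabla u|^{n-1}=\mu(t),\qquad e^t\int_{\{u=t\}}|\nabla u|^{-1}\le-\mu'(t).$$
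Hölder's inequality and (3) give
$$-\mu'\mu^{\frac1{n-1}}\ge e^tP(\{u>t\})^{\frac n{n-1}}\ge n(\sigma\theta)^{\frac1{n-1}}e^t|\{u>t\}|.$$
Integrating in $t$, we get $\frac{n-1}nm^{n/(n-1)}\ge n(\sigma\theta)^{1/(n-1)}m$. By hypothesis this is an equality. So (3) is an equality for some superlevel set, and $M=\mathbb R^n$. Then $u$ is a bubble by [ChL, Es]. ∎

The next estimate uses the telescoping argument of Heinonen–Koskela [HK]. We write $\operatorname{avg}_B$ for the mean over $B$.

**Lemma 2.4.** *Let $h$ be Lipschitz on $B_{5R}$. Suppose $h$ vanishes at some point of $S_t$ for every $t\in[R,2R]$. Then*
$$\operatorname{avg}_{B_R}|h|\le C(n)\Big(q(R)\int_{B_{5R}}|\nabla h|^n\Big)^{1/n}.$$

*Proof.* Fix $t$ and a zero $x\in S_t$ of $h$. Let $r_j=3R\,2^{-j}$ and $B^j=B(x,r_j)$. Then $B_R\subset B^0\subset B_{5R}$ and $|B^j|\ge2^{-jn}V(R)$. Buser's Poincaré inequality [Bu] gives
$$\operatorname{avg}_{B^j}\big|h-\operatorname{avg}_{B^j}h\big|\le Cr_j\big(\operatorname{avg}_{B^j}|\nabla h|^n\big)^{1/n}\le C\Big(q(R)\int_{B^j}|\nabla h|^n\Big)^{1/n}.$$
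Since $\operatorname{avg}_{B^j}h\to0$, summation and volume doubling give
$$\operatorname{avg}_{B_R}|h|\le C\sum_{j\ge0}\Big(q(R)\int_{B_{5R}\cap\{|r-t|<r_j\}}|\nabla h|^n\Big)^{1/n}.$$
Average over $t\in[R,2R]$. By Jensen and Fubini, the mean of the $j$-th term is at most $(2r_j/R)^{1/n}\big(q(R)\int_{B_{5R}}|\nabla h|^n\big)^{1/n}$. These bounds are summable. ∎

**Proof of Theorem 5(a).** By Lemma 2.1, only the last inequality remains, and we may assume $m<\infty$. For $R\ge2$ put
$$d=T(R)-T(R/2),\qquad h=\min\{(u+T(R))_+,\,d\}.$$
Then $h=d$ on $B_{R/2}$, and $h$ has a zero on every $S_t$ with $t\ge R$. Lemmas 2.2 and 2.4 give $d\le C(q(R)md)^{1/n}$. Since $A\le 2nV(R)/R$ on $[R/2,R]$, we obtain
$$T(R)-T(R/2)\le C\big(mq(R)\big)^{\frac1{n-1}}\le C_nm^{\frac1{n-1}}\big(G(R)-G(R/2)\big).$$
Sum over dyadic scales. ∎

**Proof of Theorem 5(b).** By Lemma 2.1 and (2),
$$m^{1/(n-1)}\le\liminf T/G\le\gamma_n(\sigma\theta)^{1/(n-1)}.$$
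Apply Lemma 2.3. ∎

**Proof of Theorem 5(c).** We use the weak Harnack inequality, which follows from volume doubling and the Poincaré inequality [BB, Ch. 8]. It provides dimensional constants $\Lambda\ge10$ and $c,s>0$ such that every positive $n$-supersolution $W$ on $B_{\Lambda R}$ satisfies
$$\inf_{B_R}W\ge c\,(\operatorname{avg}_{B_R}W^s)^{1/s}.$$

We first show that there is $\lambda=\lambda(n)\in(0,1)$ such that
$$\sup_{[R,2R]}\tau\le\ell<T(R)\quad\Longrightarrow\quad T(R)-\ell\le\lambda\,(T(\Lambda R)-\ell).\tag{4}$$
Take $L>T(\Lambda R)$ and put $W=\min\{1,(u+L)/(L-\ell)\}$. This is a positive supersolution on $B_{\Lambda R}$. It equals $1$ somewhere on each $S_t$ with $t\in[R,2R]$.

Testing with $\eta^nW^{1-n}$ for a standard cutoff $\eta$ gives $\int_{B_{5R}}|\nabla\log W|^n\le C/q(R)$. By Lemma 2.4, $\operatorname{avg}_{B_R}|\log W|\le C$. The weak Harnack and Jensen inequalities then give $\inf_{B_R}W\ge c_0(n)$, with $c_0\in(0,1)$. Thus $L-T(R)\ge c_0(L-\ell)$. Letting $L\downarrow T(\Lambda R)$ proves (4) with $\lambda=1-c_0$.

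Choose $\alpha_n>0$ with $\Lambda^{2\alpha_n}<1/\lambda$, and suppose rigidity fails. By (b), there is $\delta>0$ such that
$$X(R):=T(R)-\gamma_n\log R\ge\delta G(R)\quad\text{for large }R.$$
By the hypothesis on $\tau$ and the doubling of $G$, we may apply (4) with $\ell=\gamma_n\log R+o(G(R))$. For large $R$ this gives
$$X(\Lambda R)\ge(\lambda^{-1}-o(1))X(R)\ge\Lambda^{2\alpha_n}X(R).$$
Hence $T(R)\ge cR^{2\alpha_n}$ for all large $R$, a contradiction. ∎

## 3. Conformal planes

From now on $n=2$. By the theorems of Cohn-Vossen and Huber [Hu], $M$ is conformal to $\mathbb C$, or is a flat cylinder, or is a flat open Möbius band.

In this section $M=(\mathbb C,e^{2\phi}|dz|^2)$, with base point $0$. In coordinate computations, $\Delta$ and integrals are Euclidean. Write $D_\rho=\{|z|<\rho\}$, and let $\bar v(\rho)$ be the mean of $v$ on $\partial D_\rho$. We have
$$\kappa:=-\Delta\phi\ge0,\qquad -\Delta u=f:=e^{u+2\phi},\qquad \int f=m.$$

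### 3.1. Potentials

For smooth $h\geq0$ in $L^1(\mathbb C)$, put
$$k(z,\zeta)=\log\frac{\max(|z|,|\zeta|)}{|z-\zeta|},$$
$$E_h(z)=\frac1{2\pi}\int k(z,\zeta)h(\zeta)\,d\zeta,\qquad E_h^*(t)=\frac1{2\pi}\int k(t,|\zeta|)h(\zeta)\,d\zeta.$$

**Lemma 3.1.** *The function $E_h$ is bounded below, has mean zero on each $\partial D_\rho$, and satisfies $\liminf E_h\ge0$. Moreover $E_h(z)\le E_h^*(|z|)$, $E_h^*\ge0$, and for every $p>0$,*
$$\frac1\rho\int_\rho^{2\rho}e^{pE_h^*(t)}dt\to1.$$

*Proof.* The kernel $k$ is at least $-\log2$ and has mean zero on circles $|z|=\rho$. It tends to $0$ as $z\to\infty$, locally uniformly in $\zeta$. Also $k(z,\zeta)\le k(|z|,|\zeta|)$, and the right side is nonnegative. With Fatou's lemma, this proves everything except the last limit.

For that limit we use Jensen's inequality as in Brezis–Merle [BM]. On $[\rho,2\rho]$, the contribution of $|\zeta|\le\sqrt\rho$ to $E_h^*$ is uniformly $o(1)$. The rest has the form $\varepsilon\int k(t,|\zeta|)\,d\nu(\zeta)$, where $\nu$ is a probability measure and $\varepsilon=\varepsilon(\rho)\to0$.

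Since $e^{k(t,s)}\le1+t/|t-s|$, we have $\rho^{-1}\int_\rho^{2\rho}e^{k(t,s)/2}dt\le C$ uniformly in $s\ge0$. Once $2p\varepsilon\le1$, two applications of Jensen's inequality give
$$\frac1\rho\int_\rho^{2\rho}\exp\Big(p\varepsilon\int k\,d\nu\Big)dt\le C^{2p\varepsilon}\to1.\qquad∎$$

**Lemma 3.2.** *Let $-\Delta v=h$, with $h$ as above. Suppose that $\operatorname{avg}_{D_\rho}v_+$ or $\operatorname{avg}_{D_\rho}v_-$ is $O(\log\rho)$. Then $v(z)=\bar v(|z|)+E_h(z)$.*

*Proof.* We have $\rho\bar v'(\rho)=-\frac1{2\pi}\int_{D_\rho}h$. Hence $\bar v=O(\log\rho)$, and
$$\bar v(|z|)+E_h(z)=v(0)-\frac1{2\pi}\int\log|1-z/\zeta|\,h(\zeta)\,d\zeta.$$
So $v-\bar v-E_h$ is harmonic and vanishes at $0$. By the hypothesis and Lemma 3.1, the mean of its absolute value over $D_\rho$ is $O(\log\rho)$. It therefore vanishes identically. ∎

### 3.2. The function $G$ in conformal coordinates

The comparison with a radial metric in the next proof is in the spirit of Finn [Fi].

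**Lemma 3.3.** *We have $\int\kappa=2\pi(1-\theta)$, $\phi=\bar\phi+E_\kappa$, and*
$$G(r(z))\sim\frac1{2\pi}\log|z|.$$

*Proof.* The function $\log|z|$ is positive and harmonic for $|z|>1$. The Cheng–Yau gradient estimate [CY] on unit geodesic balls gives $e^{-\phi}/|z|\le C\log|z|$ for large $|z|$. So $\phi\ge-(1+o(1))\log|z|$. Taking circular means gives $\int\kappa\le2\pi$. Lemma 3.2 then gives $\phi=\bar\phi+E_\kappa$.

Define
$$s(\rho)=\int_0^\rho e^{\bar\phi},\qquad \psi(s(\rho))=\rho e^{\bar\phi(\rho)},\qquad V_0(R)=2\pi\int_0^R\psi.$$
Then $\psi'(s(\rho))=1-\frac1{2\pi}\int_{D_\rho}\kappa\in[0,1]$. So $\psi$ is nondecreasing and concave, and $s(\rho)\to\infty$. Also, $e^{\bar\phi}$ varies by at most a factor $2$ on each interval $[\rho,2\rho]$.

We claim that
$$r(z)\sim s(|z|),\qquad |D_\rho|_g\sim V_0(s(\rho)).$$
Both lower bounds follow from $\liminf E_\kappa\ge0$. For the upper bounds, integrate along radial segments, use $E_\kappa\le E_\kappa^*$, and apply Lemma 3.1 on dyadic intervals with $p=1$ and $p=2$.

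Since $V_0(cR)\le c^2V_0(R)$ for $c\ge1$, it follows that $V\sim V_0$. In particular $\theta=\psi'(\infty)=1-\frac1{2\pi}\int\kappa$.

Now $A(R)/R$ is nonincreasing, $\psi$ is nondecreasing, and $V_0(R)\le2\pi R\psi(R)$. For fixed $\varepsilon\in(0,1)$ we therefore have
$$(\varepsilon+\tfrac{\varepsilon^2}2)RA(R)\ge V((1+\varepsilon)R)-V(R)\ge(2\pi\varepsilon-o(1))R\psi(R),$$
$$(\varepsilon-\tfrac{\varepsilon^2}2)RA(R)\le V(R)-V((1-\varepsilon)R)\le(2\pi\varepsilon+o(1))R\psi(R).$$
So $A\sim2\pi\psi$, and $G\sim G_0$, where $G_0(R)=\int_1^Rdt/(2\pi\psi(t))$. Since $G_0$ is increasing and concave,
$$G_0(r(z))\sim G_0(s(|z|))=\frac1{2\pi}\log|z|+\text{const}.\qquad∎$$

**Proposition 3.4.** *If $m<\infty$, then $u(z)=\bar u(|z|)+o(1)$ and $u/G(r)\to-m$.*

*Proof.* We have $u=\log f-2\phi\le f+C\log(2+|z|)$. By Lemma 3.2, $u=\bar u+E_f$. Thus
$$f=b(|z|)\,e^{E_{f+2\kappa}},\qquad\text{where } b=e^{\bar u+2\bar\phi}\text{ is nonincreasing}.$$
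As $E_{f+2\kappa}$ is bounded below, $\rho^2b(\rho)\le C\int_{D_\rho\setminus D_{\rho/2}}f\to0$.

Let $\rho=|z|$ and $U=\{\zeta:|\zeta-z|<\rho/2\}$. Lemma 3.1 gives
$$\|f\|_{L^2(U)}\le C\rho\,b(\rho/2)=o(1/\rho).$$
Also $\|k(z,\cdot)\|_{L^2(U)}\le C\rho$. So $U$ contributes $o(1)$ to $E_f(z)$. Outside $U$ we have $|k|\le\log3$, and dominated convergence applies. Hence $E_f\to0$.

Finally, $\bar u(\rho)\sim-\frac m{2\pi}\log\rho$, and Lemma 3.3 finishes the proof. ∎

### 3.3. From one point on each circle to the whole circle

The next result is an intrinsic form of Wiman's theorem, proved by Carleman's method. See [Ha] for the classical versions.

**Proposition 3.5.** *Condition (iii) of Theorem 2 implies $T=O(G)$.*

*Proof.* Since the curvature is nonnegative, $r$ has no critical points, in the sense of Grove–Shiohama, outside a compact set. This is Gromov's lemma; see [Che]. By the isotopy lemma, for large $R$ the set $S_R$ is a compact one-manifold and $\{r\ge R\}\cong S_R\times[R,\infty)$. As $M$ has one end, $S_R$ is a Jordan curve. By the coarea formula, its length is $A(R)$ for a.e. $R$.

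Fix a large $R_0$, so that this holds for $R\ge R_0$ and $|z|\ge2$ outside $B_{R_0}$. By Lemma 3.3 and the bound on $\tau$, we can choose $N>0$ so that $-u-N\log|z|$ is negative on all of $S_{R_0}$ and at some point of each $S_R$ with $R\ge R_0$. Put
$$W=(-u-N\log|z|)_+\ \text{ outside }B_{R_0},\qquad W=0\ \text{ in }B_{R_0}.$$
This function is locally Lipschitz and subharmonic.

The rest of the computation uses the metric $g$. Let $\mathcal E(R)=\int_{B_R}|\nabla W|^2$. Testing subharmonicity with $W$ times radial cutoffs gives $\mathcal E(R)\le\int_{S_R}W|\partial_rW|$ for a.e. $R$.

Since $W$ has a zero on $S_R$, Wirtinger's inequality gives
$$\int_{S_R}W^2\le\Big(\frac{A(R)}\pi\Big)^2\int_{S_R}|\partial_sW|^2,$$
where $s$ is arclength. For a.e. $R$ we have $|\partial_sW|^2+|\partial_rW|^2=|\nabla W|^2$ a.e. on $S_R$. Therefore
$$\mathcal E(R)\le\frac{A(R)}{2\pi}\,\mathcal E'(R)\quad\text{for a.e. }R\ge R_0.$$
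That is, $\mathcal Ee^{-2\pi G}$ is nondecreasing.

For large $R$, define $R'$ by $G(R')=G(R)-1$. Let $\eta=1$ on $B_{R'}$ and $\eta=(G(R)-G(r))_+$ elsewhere. Then $\int|\nabla\eta|^2=1$, and Caccioppoli's inequality gives
$$\mathcal E(R')\le4\int W^2|\nabla\eta|^2\le4T(R)^2.$$
Hence
$$\mathcal E(R')e^{-2\pi G(R')}\le4e^{2\pi}\big(T(R)e^{-\pi G(R)}\big)^2.$$
The right side tends to $0$ along a sequence. By monotonicity $\mathcal E\equiv0$, so $W\equiv0$. Lemma 3.3 now gives $T=O(G)$. ∎

## 4. Flat quotients, and proofs of Theorems 1 and 2

For a Euclidean solution of $-\Delta u=e^u$, the function $Q=u_{zz}-\frac12u_z^2$ is holomorphic.

**Lemma 4.1.** *If $-\Delta u=e^u$ and $u\ge-L$ in $D_1$, with $L\ge1$, then $|Q(0)|\le CL^2$.*

*Proof.* Take a smooth cutoff $\eta$, supported in $D_1$ and equal to $1$ on $D_{3/4}$. Then
$$\int e^u\eta^4=-\int u\,\Delta(\eta^4)\le CL+C\int e^{u/2}\eta^2\le C'L+\tfrac12\int e^u\eta^4.$$
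So $u$ and $\Delta u$ have $L^1(D_{3/4})$ norms at most $CL$.

Write $u$ on $D_{3/4}$ as a logarithmic potential plus a harmonic function. This gives $\int_{D_{1/2}}|\nabla u|\le CL$. The Calderón–Zygmund weak $(1,1)$ estimate gives $\int_{D_{1/2}}|D^2u|^{1/2}\le CL^{1/2}$. Since $|Q|^{1/2}$ is subharmonic, $|Q(0)|^{1/2}\le CL$. ∎

**Proposition 4.2.** *Let $M$ be a flat cylinder or Möbius band. If $\liminf Te^{-\pi G}=0$, then $m<\infty$ and $u/G(r)\to-m$.*

*Proof.* The surface, or its orientation cover, is $\mathbb C/i\ell\mathbb Z$ with coordinate $z=x+iy$. Let $j\in\{1,2\}$ be the number of ends of $M$. Then $r=|x|+O(1)$ and $V(R)=j\ell R+O(1)$.

For large $R$, the part of $S_R$ in each end projects onto a circle of length $\ell$. So $A(R)\ge j\ell$, and $G(R)\le R/(j\ell)+C$. Cauchy–Schwarz gives $G(R)\ge(R-1)^2/V(R)$. Hence $G\sim R/(j\ell)$.

Lift $u$ to $\mathbb C$. By Lemma 4.1, along a sequence $R\to\infty$,
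$$\sup_{|x|\le R-C}|Q|\le CT(R)^2=o(e^{2\pi R/\ell}).$$
So all nonconstant terms in the expansion $Q=\sum_{k\in\mathbb Z}Q_ke^{2\pi kz/\ell}$ vanish. Write $Q=-2\lambda^2$ with $\lambda\in\mathbb C$.

The real function $v=e^{-u/2}$ satisfies $v_{zz}=\lambda^2v$ and the conjugate equation. It is therefore a Hermitian form in a basis of holomorphic solutions of $w''=\lambda^2w$. The form is positive definite, because $v>0$ and $vv_{z\bar z}-|v_z|^2=1/8$. Thus $v\asymp1+|z|^2$ if $\lambda=0$, and $v\asymp\cosh(2\operatorname{Re}\lambda z)$ otherwise.

Periodicity in $y$ forces $\lambda$ to be real and nonzero. So $u=-4|\lambda||x|+O(1)$. Averaging the equation in $y$ and integrating in $x$ gives $m=4|\lambda|j\ell$. The claim follows. ∎

**Proof of Theorem 2.** By Theorem 5(a), (i) and (ii) are equivalent and imply $T=O(G)$, which gives (iii). Conversely, (iii) implies (ii) by Propositions 3.5 and 4.2. The asymptotic formula follows from Propositions 3.4 and 4.2. ∎

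**Proof of Theorem 1.** Part (a) is Theorem 5(b). Under (b) or (c), Theorem 2 applies and gives $T-\tau=o(G)$. So condition (a) holds. ∎

## 5. Proof of Theorem 3

On a flat cylinder or Möbius band, the solutions $u=\log(2c^2/\cosh^2cx)$, $c>0$, realize every positive mass.

On a conformal plane we use the variational method of McOwen [Mc] and Hulin–Troyanov [HT]. Cai–Lai [CL] applied McOwen's theorem when $\theta=0$ and the curvature is bounded. Lemma 3.1 lets us work without pointwise upper bounds on $\phi$.

Fix $m\in(8\pi\theta,8\pi)$. This is exactly the range in which we can choose conjugate exponents $p,p'\in(1,\infty)$ with
$$\frac m{8\pi}<\frac1{p'}<\min\Big\{1,\frac m{4\pi}-\theta\Big\}.\tag{5}$$
Give $\mathbb C\cup\{\infty\}=\mathbb S^2$ the round metric $4(1+|z|^2)^{-2}|dz|^2$. Put
$$u_0=-\frac m{4\pi}\log(1+|z|^2),\qquad Z=\tfrac14(1+|z|^2)^2e^{u_0+2\phi}.$$
By Lemmas 3.1 and 3.3, the spherical integral of $Z^p$ over $\{\rho<|z|<2\rho\}$ is at most
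$$\rho^{-2+p(2+2\theta-m/(2\pi))+o(1)}.$$
By (5) the exponent has a negative limit, so $Z\in L^p(\mathbb S^2)$.

Moser's inequality [Mo] states that $\log\int e^w\le\frac1{16\pi}\int|\nabla w|^2+C$ for $w\in H^1(\mathbb S^2)$ of mean zero. With Hölder's inequality, it gives
$$J(w):=\frac12\int_{\mathbb S^2}|\nabla w|^2-m\log\int_{\mathbb S^2}Ze^w\ \ge\ \Big(\frac12-\frac{mp'}{16\pi}\Big)\int_{\mathbb S^2}|\nabla w|^2-C.$$
By (5), $J$ is coercive on functions of mean zero. The map $w\mapsto e^w$ takes weakly convergent sequences in $H^1$ to convergent sequences in $L^{p'}$. So $J$ has a minimizer $w$.

Add a constant to $w$ so that $\int Ze^w=m$. The Euler–Lagrange equation becomes
$$-\Delta_{\mathbb S^2}w=Ze^w-\frac m{4\pi}.$$
Hence $u=u_0+w$ is a smooth solution of (1) on $M$ with mass $m$.

For the last assertion, Theorem 1(a) shows that $\liminf\Phi/G>0$ is necessary. Conversely, suppose it holds. Since $M\ne\mathbb R^2$, we have $\theta<1$, so we can choose $m<8\pi$ with $0<m-8\pi\theta<\liminf\Phi/G$. By Theorem 2 and (2), a solution of mass $m$ satisfies
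$$\frac{u+4\log r}{G(r)}\to-(m-8\pi\theta).$$
Thus $u\ge-4\log r-\Phi(r)$ outside a compact set. ∎

## 6. Proof of Theorem 4

Both examples are built from Euclidean supersolutions. Suppose $\Psi\in C^\infty(\mathbb C)$ satisfies
$$-\Delta\Psi\ge e^\Psi,\qquad d(\Psi):=\int(-\Delta\Psi-e^\Psi)<4\pi.$$
Put
$$\kappa=\tfrac12(-\Delta\Psi-e^\Psi),\qquad \phi=-\frac1{2\pi}\int\log|1-z/\zeta|\,\kappa(\zeta)\,d\zeta,\qquad u=\Psi-2\phi.\tag{6}$$
Then $\phi\ge-\frac{d(\Psi)}{4\pi}\log|z|-C$ for $|z|\ge1$. So $g=e^{2\phi}|dz|^2$ is smooth and complete, and its curvature is nonnegative. By Lemma 3.3, $\theta=1-d(\Psi)/4\pi$, and so $r\ge c|z|^\theta$ for large $|z|$. Finally, $-\Delta u=e^\Psi=e^{u+2\phi}$, so $u$ solves (1) with mass $\int e^\Psi$.

### Part (a)

Let $0<\beta<1$, and let $I_{\pm\beta}$ be the modified Bessel functions. We use three standard facts [Wa]:

* $I_{\pm\beta}(2\sqrt z)$ is $z^{\pm\beta/2}$ times an entire function that is nonzero at $0$.
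* $I_\beta'(w)I_{-\beta}(w)-I_\beta(w)I_{-\beta}'(w)=2\sin(\pi\beta)/(\pi w)$.
* $|I_{\pm\beta}(w)|\le C|w|^{-1/2}e^{\operatorname{Re}w}$ for $|w|\ge1$ and $\operatorname{Re}w\ge0$.

Apply Liouville's formula $e^{\Psi_\beta}=8|F'|^2/(1+|F|^2)^2$ to $F=I_\beta(2\sqrt z)/I_{-\beta}(2\sqrt z)$. This gives
$$e^{\Psi_\beta}=\frac{8\sin^2(\pi\beta)}{\pi^2|z|^2\big(|I_\beta(2\sqrt z)|^2+|I_{-\beta}(2\sqrt z)|^2\big)^2}.$$
The function $\Psi_\beta$ is single-valued and smooth on $\mathbb C\setminus\{0\}$. Near $0$ it equals $(2\beta-2)\log|z|+O(1)$, and
$$-\Delta\Psi_\beta=e^{\Psi_\beta}+4\pi(1-\beta)\delta_0.$$

We now smooth the singularity. Let $\Xi=\log\big(8\varepsilon^2/(\varepsilon^2+|z|^2)^2\big)$. For small $\varepsilon$ we have $\Xi>\Psi_\beta+2$ on $\partial D_\varepsilon$. Choose a smooth concave $\chi$ with $\chi(t)=\min(t,0)$ for $|t|\ge1$. Set
$$\Psi=\Psi_\beta+\chi(\Xi-\Psi_\beta)\ \text{ in }D_\varepsilon,\qquad \Psi=\Psi_\beta\ \text{ elsewhere}.$$
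Then $\Psi=\Xi$ near $0$, and $\Psi$ is smooth on $\mathbb C$. In $D_\varepsilon$ we have $\Psi\le\min(\Psi_\beta,\Xi)$ and $0\le\chi'\le1$, so
$$-\Delta\Psi\ge(1-\chi')e^{\Psi_\beta}+\chi'e^\Xi\ge e^\Psi.$$
By the divergence theorem,
$$d(\Psi)=4\pi(1-\beta)+\int_{D_\varepsilon}(e^{\Psi_\beta}-e^\Psi).$$
This is continuous in $\beta$. The last integral tends to $0$ as $\varepsilon\to0$, locally uniformly in $\beta\in(0,1)$. So we can arrange $d(\Psi)=4\pi(1-\theta)$ for any prescribed $\theta\in(0,1)$.

Apply (6). Since $\kappa$ has compact support, $\phi=(\theta-1)\log|z|+c+O(1/|z|)$. Integration gives
$$r=e^c|z|^\theta/\theta+O(1),\qquad V(R)=\pi\theta R^2+O(R).$$
From $2\pi\theta R\le A\le2V/R$ we get $A=2\pi\theta R+O(1)$. Hence $e^{\pi G(r)}\asymp r^{1/(2\theta)}\asymp|z|^{1/2}$.

For large $|z|$, the Bessel bound gives
$$u\ge(1-2\theta)\log|z|-8\operatorname{Re}\sqrt z-C,$$
where $\operatorname{Re}\sqrt z\ge0$. So $T=O(e^{\pi G})$. Along the negative real axis,
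$$u\ge(\theta^{-1}-2)\log r-C\ge-\log r-C.\qquad∎$$

### Part (b)

We add distant bubbles one at a time, each at a small cost in $d$. Call a smooth function $\Psi$ *admissible* if:

* $-\Delta\Psi>e^\Psi$ and $\Delta\Psi\in L^1$;
* $-\Delta\Psi\ge c(1+|z|)^{-4}$ for some $c>0$;
* $\Psi=-a\log|z|+b+o(1)$ for some $a>4$ and $b\in\mathbb R$.

**Adding one bubble.** Let $\Psi$ be admissible and let $0<\varepsilon<1$. For large real $p$, define $\delta>0$ by $8\delta^{2+2\varepsilon}=e^{\Psi(p)}p^{4+2\varepsilon}$. Put
$$\widetilde\Psi=\Psi-(2+\varepsilon)\log\frac{\delta^2+|z-p|^2}{p^2},\qquad b_p=\frac{8\delta^2}{(\delta^2+|z-p|^2)^2}.$$
As $p\to\infty$, we have $\delta/p\to0$ and $\widetilde\Psi\to\Psi$ in $C^\infty_{loc}$. Moreover,
$$-\Delta\widetilde\Psi=-\Delta\Psi+(1+\tfrac\varepsilon2)b_p,\qquad e^{\widetilde\Psi}=e^{\Psi-\Psi(p)}\Big(1+\frac{|z-p|^2}{\delta^2}\Big)^{-\varepsilon}b_p.\tag{7}$$

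We claim that for large $p$, the function $\widetilde\Psi$ is admissible and
$$d(\widetilde\Psi)\le d(\Psi)+12\pi\varepsilon.\tag{8}$$

On $|z-p|\le p/2$, the factor $e^{\Psi-\Psi(p)}$ is bounded. It tends to $1$ uniformly on $|z-p|\le\sqrt{\delta p}$. Outside this smaller disc, the factor $(1+|z-p|^2/\delta^2)^{-\varepsilon}$ tends to $0$ uniformly. Hence, for large $p$,
$$e^{\widetilde\Psi}\le(1+\tfrac\varepsilon2)b_p<-\Delta\widetilde\Psi\quad\text{on }|z-p|\le p/2.$$

On $|z-p|\ge p/2$ we have $e^{\widetilde\Psi}\le64e^\Psi$. This is less than $-\Delta\Psi$ outside a fixed compact set, since $a>4$. On that compact set, $e^{\widetilde\Psi}<-\Delta\Psi$ for large $p$, by uniform convergence. So $-\Delta\widetilde\Psi>e^{\widetilde\Psi}$ everywhere. The other admissibility conditions are immediate.

By (7), $\int(-\Delta\widetilde\Psi)=\int(-\Delta\Psi)+8\pi+4\pi\varepsilon$. Apply Fatou's lemma on $|z-p|>p/2$ and, after rescaling by $\delta$, on $|z-p|\le p/2$. This gives
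$$\liminf_{p\to\infty}\int e^{\widetilde\Psi}\ge\int e^\Psi+\frac{8\pi}{1+\varepsilon}.$$
Since $8\pi+4\pi\varepsilon-8\pi/(1+\varepsilon)<12\pi\varepsilon$, (8) follows.

**Iteration.** Choose $\varepsilon_k>0$ for $k\ge0$, with $\sum\varepsilon_k<1/6$. The function
$$\Psi_0=\log8-(2+\varepsilon_0)\log(1+|z|^2)$$
is admissible, and $d(\Psi_0)\le12\pi\varepsilon_0$. For $k\ge1$, obtain $\Psi_k$ from $\Psi_{k-1}$ by the step above, with parameters $\varepsilon_k,p_k,\delta_k$. Set $p_0=1$, and take $p_k$ so large that also:

* $p_k\ge2p_{k-1}$ and $\delta_k\le2^{-k}p_k$;
* $\|\Psi_k-\Psi_{k-1}\|_{C^k(D_k)}\le2^{-k}$;
* $\omega(R)\ge k^2$ for all $R\ge\sqrt{p_k}$.

The limit $\Psi$ is a smooth supersolution, and $d(\Psi)<2\pi$ by Fatou's lemma. So (6) gives a solution on a surface with $\theta>1/2$.

Since $\int(-\Delta\Psi)=\infty$ and $d(\Psi)<\infty$, the mass is infinite. The function $r^{-3}$ is integrable at infinity on $M$. Hence $u\ge-3\log r$ along some divergent sequence.

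It remains to bound $u$ from below. Let $N(\rho)=\#\{k\ge1:p_k\le\rho\}$. We have
$$\log\frac{\delta_k^2+|z-p_k|^2}{p_k^2}\le4^{-k}+2\log\Big(1+\frac{|z|}{p_k}\Big).$$
Summing over $k$ gives $\Psi\ge-C(1+N(\rho))\log\rho$ on $D_\rho$, for $\rho\ge2$. By Lemma 3.1, $\operatorname{avg}_{D_\rho}|\phi|=O(\log\rho)$.

The function $u_-$ is subharmonic, and $2|z|\le r^2$ for large $|z|$. Therefore
$$u_-(z)\le4\operatorname{avg}_{D_{2|z|}}u_-\le C\big(1+N(r^2)\big)\log r\le C\big(1+\sqrt{\omega(r)}\big)\log r.$$
This is at most $\omega(r)\log r$ for large $r$. ∎
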